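\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Or}{\mathrm{O}}
\newcommand{\Vol}{\mathrm{Vol}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{quest}[theorem]{Question}
\numberwithin{equation}{section}

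\title[Totally geodesic 3-manifolds in arithmetic link complements]{Closed totally geodesic 3-manifolds in arithmetic link complements of tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that no arithmetic hyperbolic link complement in $S^4$ contains a closed embedded totally geodesic $3$-manifold, and that the same holds for every cusped arithmetic hyperbolic $4$-manifold of minimal volume. We also construct arithmetic link complements of $2$-tori in other simply connected $4$-manifolds that do contain one. This settles a conjecture and a question of Chu and Reid.
\end{abstract}

\keywords{cusped hyperbolic manifold, arithmetic manifold, totally geodesic submanifold}

\maketitle

\section{Introduction}\label{intro}

Some hyperbolic link complements in $S^3$ contain a closed embedded totally geodesic surface \cite{MeR,Lei}. This paper is about the same phenomenon one dimension higher, where a link is a disjoint union of $2$-tori and Klein bottles in a closed $4$-manifold. Removing such a link does not change the Euler characteristic. Since a finite volume hyperbolic $4$-manifold has volume $\frac{4\pi^2}{3}\chi$, a hyperbolic link complement in $S^4$ has $\chi=2$, and twice the minimal volume.

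Twelve such complements were constructed in \cite{I,IRT}, and one of them is studied in detail in \cite{Mar}. All twelve are arithmetic, being orientable double covers of manifolds in the census of $1171$ manifolds with $\chi=1$ given in \cite{RT}. Chu and Reid showed that five of them contain no closed embedded totally geodesic $3$-manifold: one is treated in \cite{CR1} and four in \cite{CR2}. In \cite{CR1} they also excluded closed embedded orientable totally geodesic $3$-manifolds from the $22$ orientable members of the census. They conjectured the same for every orientable cusped arithmetic manifold of minimal volume, in each dimension at least $3$ \cite[Conjecture 1.1]{CR1}.

These proofs depend on the cross-sections and symmetries of the individual manifolds, which lie in one commensurability class. Arithmetic manifolds with $\chi\le2$ occur in other classes as well \cite{RS,Ri}, and they have not been classified. Our main result covers all of them.

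\begin{theorem}\label{main}
Let $W$ be a cusped arithmetic hyperbolic $4$-manifold, orientable or not, with $\chi(W)\le 2$. Then $W$ contains no closed embedded two-sided totally geodesic $3$-manifold. If $\chi(W)=1$, it contains no one-sided one either.
\end{theorem}

A closed hypersurface of $S^4$ is two-sided, and the conjecture above is reduced to dimension $4$ in \cite[\S2.2]{CR1}. We therefore obtain the following.

\begin{corollary}\label{cor}
\begin{enumerate}
\item No arithmetic hyperbolic link complement of $2$-tori and Klein bottles in a manifold homeomorphic to $S^4$ contains a closed embedded totally geodesic $3$-manifold.
\item Conjecture 1.1 of \cite{CR1} is true.
\end{enumerate}
\end{corollary}

Chu and Reid asked whether a hyperbolic link complement of $2$-tori in \emph{some} closed smooth simply connected $4$-manifold can contain such a hypersurface \cite[Question 1.2]{CR2}. The answer is yes.

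\begin{theorem}\label{examples}
For every $k\ge1$ there is a closed smooth $4$-manifold $X_k$, homeomorphic to $\#_{16k-1}(\CP^2\#\overline{\CP^2})$, and a link of $2$-tori in $X_k$ whose complement is an arithmetic hyperbolic manifold containing a closed embedded totally geodesic $3$-manifold. The link in $X_1$ has $48$ components.
\end{theorem}

By \cite{Sar}, a closed smooth simply connected $4$-manifold containing a hyperbolic link of $2$-tori is homeomorphic to $S^4$, to $\#_r(S^2\times S^2)$ or to $\#_r(\CP^2\#\overline{\CP^2})$. Whether the last case occurs at all is recorded as unknown in \cite{CR2}. Theorem \ref{examples} shows that it does.

The strategy for Theorem \ref{main} is as follows. Covolume and torsion place $\pi_1(W)$ in one of eighteen arithmetic groups (\S\ref{lattices}). Seen from a suitable cusp, the lifts of a closed embedded hypersurface include disjoint hemispheres of a known radius, and so the cusps of $W$ must be large (\S\ref{cusps}). Radii of this kind are compared with lengths of cusp translations, in dimension $3$, in \cite[Lemma 4.2]{CR2}; see also \cite{JR}. We compare them instead with the total volume of the cusps. This leaves one case, which is excluded by a combinatorial argument in the ideal $24$-cell (\S\ref{cell}). The hyperplane that occurs in this last case is the source of the examples (\S\ref{links}). Apart from the cited results, all calculations can be checked by hand.

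Our proof uses arithmeticity throughout. All the hyperbolic link complements in $S^4$ that we know of are arithmetic, but we have not been able to settle the following.

\begin{quest}
Is there a non-arithmetic hyperbolic link complement in $S^4$ that contains a closed embedded totally geodesic $3$-manifold?
\end{quest}

\section{Arithmetic groups of small covolume}\label{lattices}

A \emph{lattice} $L$ carries a non-degenerate even bilinear form $(\,,)$, and we put $q(x)=(x,x)/2$. We write $L^*$ for the dual, $L_p=L\otimes\Z_p$ and $d=|\det L|$. If $L$ has signature $(4,1)$, then $\Or^+(L)$ is the group of isometries of $L$ that preserve the future cone. It acts on $\H^4$, and $\chi(\Or^+(L))$ is its covolume divided by $4\pi^2/3$.

Let $U$ be the lattice with basis $e,f$, where $q(e)=q(f)=0$ and $(e,f)=-1$. Let $\la m\ra$ be generated by a vector with $(x,x)=m$. Over $\Z_p$, put $E^+=U$, and let $E^-$ be the ring of integers of the unramified quadratic extension of $\Q_p$, with $q$ the norm. We write $E^\pm(p)$ for $E^\pm$ with the form multiplied by $p$. A ternary form over $\mathbb F_p$ is isotropic, so for every unit $\nu$ there is a unit $\nu'$ with
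\begin{equation}\label{ternary}
U\perp\la2\nu\ra\cong E^-\perp\la2\nu'\ra ,
\end{equation}
and conversely. We will also use the following lattices in Euclidean $\R^4$:
\[
\cD=\{x\in\Z^4:\textstyle\sum x_i\text{ is even}\},\qquad
\cH=\cD^*=\Z^4\cup\big(\Z^4+\tfrac12(1,1,1,1)\big).
\]
The second is the lattice of Hurwitz quaternions; on it $x\cdot x$ is an integer.

\subsection{Locating the fundamental group}
Call a lattice $L$ of signature $(4,1)$ \emph{reduced} if each $L_p$ has one of the following \emph{types}, where $\eps=\pm$ and $\nu\in\Z_p^\times$:
\[
\sH:\ U\perp U\perp\la2\nu\ra,\qquad
\sP_p^\eps:\ U\perp E^\eps\perp\la2p\nu\ra,\qquad
\sS_p^\eps:\ U\perp E^\eps(p)\perp\la2\nu\ra .
\]
The next lemma is an instance of Watson's reduction \cite{Wat}.

\begin{lemma}\label{reduce}
If $\H^4/\Gamma$ is cusped and arithmetic, then $\Gamma<\Or^+(L)$ for some reduced lattice $L$.
\end{lemma}

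\begin{proof}
Since the dimension is even, $\Gamma$ lies in the rational orthogonal group of a quadratic space over $\Q$ \cite{Bor}, and it preserves a lattice there. Among all $\Gamma$-invariant lattices $L$, and all positive rational multiples of $q$ that are integral on $L$, choose a pair with $d$ minimal.

Fix $p$. The \emph{radical} of a quadratic form over $\mathbb F_p$ is the subspace of vectors $x$ for which $q(x)$ and $(x,\cdot)$ both vanish. Let $R$ be the radical of $L/pL$, let $r=\dim R$, and let $L'$ be the preimage of $R$ in $L$. The form $q/p$ is integral on $L'$, with determinant $\pm dp^{5-2r}$. Hence $r\le2$. Moreover, $q/p$ descends to $R$. If $L''$ is the preimage of the radical of $(R,q/p)$, then $q$ is integral on $p^{-1}L''\supset L$. So this radical is trivial.

A form over $\mathbb F_p$ with trivial radical is an orthogonal sum of non-degenerate planes and at most one line on which $q\neq0$. Non-degenerate planes of $L/pL$ lift to summands $E^\pm$ of $L_p$. When $r=2$, a lift of $R$ is a copy of $E^\pm(p)$, and it is a summand because it pairs with $L_p$ into $p\Z_p$. Using \eqref{ternary} and $E^-\perp E^-\cong U\perp U$, we obtain type $\sH$, $\sP$ or $\sS$ according as $r=0$, $1$ or $2$.
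\end{proof}

Let $L$ be reduced, and let $\Sigma$ be the set of primes not of type $\sH$. Call $p\in\Sigma$ \emph{negative} if $\eps=-$. These are the primes at which $L\otimes\Q_p$ has Witt index $1$. Now $L\otimes\Q$ is the sum of a hyperbolic plane and a definite ternary space, so by Hilbert reciprocity the number of negative primes is odd.

The types determine $d$, hence each $\nu$ up to squares, and hence the genus of $L$. Since every $L_p$ contains $U$, the genus has one spinor genus, and so one class \cite[102:9, 104:5]{OM}. Thus \emph{a reduced lattice is determined by its types}.

\subsection{Mass formulas}
For $p\in\Sigma$ define the following numbers, reading $\eps$ as $\pm1$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
\text{type}&d_p&\ell_p&m_p&\kappa_p=\ell_p/m_p\\ \hline
\sP_p^\eps&p&(p^2+\eps)/2&(p+\eps)/2&(p^2+\eps)/(p+\eps)\\
\sS_p^\eps&p^2&(p+\eps)(p^2+1)/2&(p+\eps)/2&p^2+1
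\end{array}
\]
Then $d=2\prod d_p$. Put $\kappa=\prod\kappa_p$.

\begin{prop}\label{mass}
For a reduced lattice $L$,
\[
\chi(\Or^+(L))=\frac1{2880}\prod_{p\in\Sigma}\ell_p
\qquad\text{and}\qquad
\sum_{L_0}\frac1{|\Or(L_0)|}\le\frac1{24}\prod_{p\in\Sigma}m_p ,
\]
where the sum is over the isometry classes of lattices $L_0$ with $L\cong U\perp L_0$.
\end{prop}

\begin{proof}
By cancellation over each $\Z_p$, the lattices $L_0$ lie in one genus, whose local forms are those of $L$ with one $U$ removed. We apply the mass formula in rank $2s+1$, with $s=1,2$. The mass is a constant, depending only on the signature, times a product of local factors. The factor is $1$ for type $\sH$,
\[
\frac{p^s+\eps}{2}\ \text{ for type }\sP_p^\eps,\qquad\text{and}\qquad\frac{p^{2s}-1}{2(p-\eps)}\ \text{ for type }\sS_p^\eps .
\]
For the types other than $\sS_p^+$ the lattice is maximal, and this is Shimura's formula \cite{Sh,GHY}; for signature $(4,1)$ see also \cite[\S3, Table 1]{Bel}. A lattice of type $\sS_p^+$ has index $p$ in exactly two lattices of type $\sH$, and its isometry group interchanges them. Conversely, such sublattices of a lattice of type $\sH$ correspond to the $(p^{2s}-1)/(p-1)$ isotropic lines modulo $p$, which are permuted transitively. This gives the remaining factor.

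The constants are determined by the root lattice $A_3$, for which $\Sigma=\{2\}$ and the type is $\sP_2^-$. It is alone in its genus, and $|\Or(A_3)|=48$. The lattice $U\perp A_3$ is the even sublattice of the odd unimodular lattice of signature $(4,1)$, and has the same isometry group. Hence $\chi(\Or^+(U\perp A_3))=1/1920$ by \cite{RT}.
\end{proof}

\begin{lemma}\label{list}
Let $L$ be reduced. If $\Or^+(L)$ has a torsion-free subgroup $\Gamma$ of finite index with $\chi(\Gamma)\le2$, then the types of $L$ at the primes of $\Sigma$ form one of the eighteen entries of Table \ref{tab:types}.
\end{lemma}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\[
\begin{array}{|l|c|c|c|c||l|c|c|c|c|}
\hline
\text{types}&d&\kappa&B&N&\text{types}&d&\kappa&B&N\\ \hline
\sP_2^-&4&3&23&-&\sP_2^-\sS_3^+&36&30&94&60\\
\sS_2^-&8&5&41&28&\sP_3^-\sP_2^+&12&20/3&59&-\\
\sP_3^-&6&4&33&-&\sP_3^-\sS_2^+&24&20&71&-\\
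\sS_3^-&18&10&77&72&\sP_5^-\sP_2^+&20&10&89&-\\
\sP_5^-&10&6&49&-&\sP_5^-\sP_3^+&30&15&117&-\\
\sP_7^-&14&8&64&-&\sP_5^-\sS_3^+&90&60&201&-\\
\sP_{11}^-&22&12&90&-&\sP_7^-\sP_2^+&28&40/3&115&-\\
\sP_{31}^-&62&32&186&-&\sP_7^-\sP_3^+&42&20&151&147\\
\sP_2^-\sP_3^+&12&15/2&54&-&\sP_7^-\sS_3^+&126&80&260&147\\ \hline
\end{array}
\]
\caption{The eighteen lattices. The columns $B$ and $N$ are explained in \S\ref{proof}.}\label{tab:types}
\end{table}

\begin{proof}
The index of $\Gamma$ is $2880\chi(\Gamma)/\prod\ell_p$. It is divisible by the order of any finite subgroup of $\Or^+(L)$.

We claim that $L$ contains the root lattice $A_2$. For $p\ne3$ we have $A_2\otimes\Z_p\cong E^\pm$, and $L_p$ contains both $E^+$ and $E^-$ by \eqref{ternary}. For $p=3$ we have $A_2\otimes\Z_3\cong\la2\ra\perp\la6\ra$. The complement in $L_3$ of a copy of $\la2\ra$ in $U$ contains either a unimodular ternary lattice or $E^\pm(3)$, and each of these represents $\la6\ra$. The claim follows, because $L$ is alone in its genus \cite[102:5]{OM}.

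The reflections in the roots of $A_2$ generate a subgroup of $\Or^+(L)$ of order $6$. Hence $960/\prod\ell_p$ is an integer. In particular, each $\ell_p\le960$, and the odd part of $\prod\ell_p$ divides $15$. For $p\ge5$ the odd number $(p^2+1)/2$ does not divide $15$, so the type is $\sP_p^-$ and $p\le43$. Checking these primes leaves the following types, sorted by the odd part of $\ell_p$:
\[
\begin{array}{ll}
1:\ \sP_3^-;&\qquad 3:\ \sP_2^-,\ \sP_5^-,\ \sP_7^-;\\[2pt]
5:\ \sS_2^-,\ \sP_2^+,\ \sS_3^-,\ \sP_3^+,\ \sS_3^+;&\qquad 15:\ \sS_2^+,\ \sP_{11}^-,\ \sP_{31}^-.
\end{array}
\]
Since the number of negative primes is odd, the possibilities are those of Table \ref{tab:types}, together with $\sS_2^-\sP_3^-\sP_5^-$ and $\sS_2^-\sP_3^-\sP_7^-$. In these last two cases the index of $\Gamma$ divides $48$.

To exclude them, give $\cH\oplus\Z$ the form
\[
q=x_1^2+x_2^2+x_3^2+mx_4^2-m't^2,\qquad (m,m')=(5,3)\text{ or }(21,1).
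\]
Here $d=8mm'$. At an odd prime $p$ dividing $m'$ (resp.\ $m$), the unimodular part has rank $4$ and determinant $m$ (resp.\ $-m'$) up to squares. This is a non-residue in each case, so the type is $\sP_p^-$. At $2$, the vectors $(1,0,0,0)$ and $\frac12(1,1,1,1)$ span a copy of $U$. Its complement in $\cH$ is spanned by $(0,1,-1,0)$ and $(0,m,0,-1)$, and carries the form
\[
2\big(X^2+mXY+\tfrac12(m^2+m)Y^2\big).
\]
The three coefficients in the bracket are odd, so the type is $\sS_2^-$. These are therefore the two lattices in question. Changing the signs of $x_1,\dots,x_4$ and permuting $x_1,x_2,x_3$ gives a subgroup of order $96$, a contradiction.
\end{proof}

\section{Volume from the cusps}\label{cusps}

In this section $L$ is any reduced lattice, $\Lambda=\Or^+(L)$, and $\Gamma<\Lambda$ is torsion-free of finite index. We assume that $W=\H^4/\Gamma$ contains a closed, connected, embedded, two-sided totally geodesic $3$-manifold $M$.

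Choose a hyperplane covering $M$. The stabilizer in $\Gamma$ of a normal vector acts cocompactly on the hyperplane, so its fixed space is exactly the normal line. This line is therefore rational, and is spanned by a primitive vector $w\in L^*$. The lattice $K=w^\perp\cap L$ has signature $(3,1)$ and determinant $-N$, where
\[
N=d\,(w,w).
\]
Since $M$ is compact, $K$ is anisotropic. Since $M$ is two-sided, $-w\notin\Gamma w$.

\begin{lemma}\label{N}
There is a negative prime $p$ such that $N=p^2N'$, where $N'\equiv0,3\pmod4$ and $-N'$ is a square in $\Z_p$. Thus $N\ge3p^2$, and the smallest possible values of $N$ are
\[
\begin{array}{ll}
p=2:\ 28,\ 60,\ 92,\ 112;&\qquad p=3:\ 72,\ 99;\\
p=5:\ 100,\ 275;&\qquad p=7:\ 147,\ 588.
\end{array}
\]
If $L_3$ has type $\sP_3^+$ then $N\not\equiv1\pmod3$, and if it has type $\sS_3^+$ then $3\mid N$.
\end{lemma}

\begin{proof}
By the Hasse--Minkowski theorem some $K_p$ is anisotropic. A totally isotropic plane of $L\otimes\Q_p$ would meet $w^\perp$, so $p$ is negative. The anisotropic quaternary space over $\Q_p$ has square determinant, and its unique maximal lattice is $E^-\perp E^-(p)$. Hence $-N/p^2$ is a square in $\Z_p$. This gives the congruence on $N'$ when $p=2$. For odd $p$ it holds because an even lattice of rank $4$ has determinant $0$ or $1$ modulo $4$.

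If $3\nmid N$, then $K_3$ is a unimodular summand of $L_3$ of rank $4$. This is impossible in type $\sS_3^+$. In type $\sP_3^+$ it forces $K_3\cong U\perp U$, and so $-N\equiv1\pmod3$.
\end{proof}

Let $\cE$ be the set of future-pointing isotropic vectors $e\in L$ with $(e,L)=\Z$.

\begin{lemma}\label{near}
There are $e,e'\in\cE$ with $(e,w)=(e',-w)=-1$.
\end{lemma}

\begin{proof}
By symmetry it is enough to find $e$. We first find, for each $p$, an isotropic $e_p\in L_p$ with $(e_p,L_p)=\Z_p$ and $(e_p,w)=-1$. Write $L_p=U\perp L_0$, with $e,f$ the basis of $U$. If $(e,w)$ or $(f,w)$ is a unit, take a unit multiple of $e$ or $f$. Otherwise, as $w$ is primitive in $L^*$, there is $\xi\in L_0$ with $(\xi,w)$ a unit, and we take a unit multiple of $f+\xi+q(\xi)e$.

Now choose a rational future-pointing isotropic vector $e_0$ with $(e_0,w)=-1$. By Witt's theorem there is $g_p\in\Or(K\otimes\Q_p)$ with $g_pe_0=e_p$. We may take $e_p=e_0$ and $g_p=1$ for almost all $p$. The stabilizer of $w$ and $e_0$ is the orthogonal group of a non-degenerate ternary space, in which all determinants and spinor norms occur. So we may assume that each $g_p$ has determinant $1$ and trivial spinor norm.

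Strong approximation for the indefinite space $K\otimes\Q$ \cite[104:4]{OM} gives a rational isometry $g$ fixing $w$, of determinant $1$ and trivial spinor norm, such that $gg_p^{-1}$ preserves $L_p$ for all $p$. Such a $g$ preserves the future cone, so $ge_0$ is the required vector.
\end{proof}

\begin{prop}\label{packing}
Let $\delta^2$ be the least value greater than $4N/d$ taken by $(v-v',v-v')$ for $v,v'\in\pm\Lambda w$. Then
\begin{equation}\label{fine}
\delta^3\le 60\sqrt{2d}\;\chi(W)/\kappa .
\end{equation}
In particular,
\begin{equation}\label{coarse}
N^3<\tfrac{225}{2}\,\chi(W)^2\,d^4/\kappa^2 .
\end{equation}
\end{prop}

\begin{proof}
Given $e\in\cE$, write $L=U\perp L_0$ with $e,f$ the basis of $U$. Identify $\partial\H^4\setminus\{e\}$ with the Euclidean space $L_0\otimes\R=\R^3$ by $\xi\mapsto f+\xi+q(\xi)e$. The stabilizer $\Lambda_e=L_0\rtimes\Or(L_0)$ acts on this space with covolume $\sqrt d/|\Or(L_0)|$, and $\Gamma_e$ acts freely. The isometry class of $L_0$ determines the $\Lambda$-orbit of $e$. So Proposition \ref{mass} gives
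\begin{equation}\label{total}
\sum_{e\in\Gamma\backslash\cE}\Vol(\R^3/\Gamma_e)\le[\Lambda:\Gamma]\,\frac{\sqrt d}{24}\prod_{p\in\Sigma} m_p=\frac{120\sqrt d\,\chi(W)}{\kappa}.
\end{equation}

Suppose that $v\in\pm\Gamma w$ and $(e,v)=-1$, so that $v=f+x+ae$ with $x\in L_0\otimes\R$ and $a\in\Q$. Then
\[
2\big(v,\,f+\xi+q(\xi)e\big)=(v,v)-|\xi-x|^2 .
\]
Hence, in the upper half-space model, $v^\perp$ is the hemisphere with centre $x$ and radius $\sqrt{N/d}$. A second such vector $v'$, with centre $x'$, defines a different lift of $M$. The two hemispheres are disjoint, so
\[
(v-v',v-v')=|x-x'|^2\ge4N/d .
\]
If equality held, $v+v'$ would be a non-zero rational isotropic vector orthogonal to $v$. This is impossible, and so $|x-x'|\ge\delta$.

The balls of diameter $\delta$ about these centres thus form a $\Gamma_e$-invariant packing of $\R^3$. By Hales's theorem \cite{Hal} its density is at most $\pi/\sqrt{18}$. Therefore each $\Gamma$-orbit of pairs $(e,v)$ contributes at least $\delta^3/\sqrt2$ to the left side of \eqref{total}. There are at least two orbits, by Lemma \ref{near} and because $-w\notin\Gamma w$. This proves \eqref{fine}, and \eqref{coarse} follows from $\delta^2>4N/d$.
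\end{proof}

\section{Hyperplanes in the 24-cell}\label{cell}

Give $\R\oplus\R^4$ the form $\la(t;x),(t';x')\ra=-tt'+2\,x\cdot x'$, and let $\be_1,\dots,\be_4$ be the standard basis of $\R^4$. For each of the $24$ unit vectors $y\in\cH$, put $n_y=(1;y)$, and let
\[
r_y(v)=v-2\la v,n_y\ra n_y
\]
be the reflection in $n_y$. The inequalities $\la v,n_y\ra\le0$ define the regular ideal right-angled $24$-cell $Q$, which has volume $4\pi^2/3$. We name its facets by the vectors $y$. Two facets $y,y'$ are adjacent when $y\cdot y'=\frac12$, and they then meet in an ideal triangle. The ideal vertices are $(2;u)$ with $u=\pm\be_i\pm\be_j$, and $u$ lies on the facet $y$ when $u\cdot y=1$.

The lattice $L=2\Z\oplus\cD$, with the form $(\,,)=\frac12\la\,,\ra$, is reduced, with $\Sigma=\{2\}$ and type $\sS_2^-$. Its dual is $\Z\oplus\cH$. The group $\Or^+(L)$ contains the $r_y$ and the $1152$ symmetries of $Q$, and $\chi(\Or^+(L))=1/1152$ by Proposition \ref{mass}. So $\Or^+(L)$ is the symmetry group of the tessellation of $\H^4$ by copies of $Q$. A manifold $W$ covering $\H^4/\Or^+(L)$ is therefore made of $\chi(W)$ copies of $Q$, which we call \emph{cells}.

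\begin{prop}\label{twocells}
In the setting of \S\ref{cusps}, suppose that $L=2\Z\oplus\cD$ and $N=28$. Then $\chi(W)\ge3$.
\end{prop}

\begin{proof}
Assume that $W$ has at most two cells.

\smallskip\noindent\emph{Step 1: how $M$ meets a cell.}
We have $\la w,w\ra=7$. A vector of $\Z\oplus\cH$ of this norm has the form $v=(t;2x)$, with $t$ odd, $x\in\cH$ and $8|x|^2=t^2+7$. Here we use that a Hurwitz quaternion of norm divisible by $4$ lies in $2\cH$. Take $t>0$. Then $v^\perp$ meets $Q$ exactly when $\la v,(2;u)\ra=4x\cdot u-2t$ is positive for some vertex $u$. As $x\cdot u$ is an integer, this requires $(t+1)/2\le x\cdot u\le\sqrt2\,|x|$, and so $t\le3$. Thus $M$ meets each cell in \emph{sheets} of two kinds.
\begin{itemize}
\item Kind I: $v=(1;2x)$, with $x$ a facet. The sheet crosses the eight facets with $x\cdot y=\frac12$, which we call \emph{hexagonal}, and the six with $x\cdot y=0$.
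\item Kind II: $v=(3;2u)$, with $u$ a vertex. The sheet crosses the six facets with $u\cdot y=1$.
\end{itemize}
We call $x$ or $u$ the \emph{vector} of the sheet. If the cell across a crossed facet $y$ is identified with $Q$ by $r_y$, the sheet continues as follows:
\begin{equation}\label{cont}
\begin{aligned}
r_y(1;2x)&=-(1;2(y-x))&&\text{if }x\cdot y=\tfrac12,\\
r_y(1;2x)&=(3;2(x+y))&&\text{if }x\cdot y=0,\\
r_y(3;2u)&=(1;2(u-y))&&\text{if }u\cdot y=1.
\end{aligned}
\end{equation}
Fix a co-orientation of $M$, and give each sheet a sign according to whether this agrees with $v$. By \eqref{cont}, the sign changes across a hexagonal facet, and the kind changes across any other crossed facet. Counting crossings shows that the two kinds have the same number $s>0$ of sheets, and that half of those of kind I have each sign. So $s$ is even.

Two sheets in one cell lie on disjoint hyperplanes, so $|\la v,v'\ra|\ge7$. The products are $-1+8x\cdot x'$, $-3+8x\cdot u$ and $-9+8u\cdot u'$. Hence
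\begin{equation}\label{disj}
x'=-x,\qquad x\cdot u=-1,\qquad u\cdot u'\le0,
\end{equation}
respectively.

\smallskip\noindent\emph{Step 2: reduction to one configuration.}
Suppose that a cell has two sheets of kind I. By \eqref{disj} it has no other sheets. The six facets orthogonal to $x$ are crossed by both, so they are glued to six facets that are each crossed by two sheets of kind II. These lie in the other cell, which then has at most one sheet of kind I. So $s=2$. But two vertices with $u\cdot u'\le0$ share at most one facet, a contradiction.

Thus $s=2$, there are two cells $Q_1,Q_2$, and each has one sheet of kind I. These have opposite signs, and hence so do the two sheets of kind II. A pair with $x\cdot u=-1$ can be moved by a symmetry of $Q$ to
\begin{equation}\label{normal}
x=-\be_1,\qquad u=\be_1+\be_2,
\end{equation}
and then $\be_2$ is the only facet crossed by both sheets. If the two sheets had the same sign, this facet would be glued to itself by \eqref{cont}, and a non-trivial element of $\Gamma$ would fix its centre.

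Hence each cell has one sheet of each kind, of opposite signs, in the position \eqref{normal}. In particular, every crossed facet is glued to a facet of the \emph{other} cell, and hexagonal facets are glued to hexagonal facets. There are five uncrossed facets in each cell: the \emph{base} $x$, and four \emph{lateral} facets $\frac12(1,-1,\pm1,\pm1)$. We read off the following from \eqref{normal}.
\begin{itemize}
\item[(a)] The eight neighbours of the base are the hexagonal facets.
\item[(b)] A lateral facet has exactly one hexagonal neighbour, and exactly two uncrossed neighbours.
\item[(c)] The eight facets with $x\cdot y=-\frac12$ are the vectors $h-x$, with $h$ hexagonal. Four are lateral, and the other four are crossed by the sheet of kind II.
\end{itemize}

\smallskip\noindent\emph{Step 3: the base of $Q_1$ is glued to a lateral facet of $Q_2$.}
Work in $\H^4$, and let $Q$ be a lift of $Q_1$, with base $x$. For a hexagonal facet $h$, the four cells $Q$, $r_hQ$, $r_xr_hQ$ and $Q'=r_xQ$ surround the triangle $x\cap h$. Identify each with $Q$ by the displayed reflections, so that in each of them the two facets through this triangle are called $x$ and $h$.

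The cell $r_hQ$ is a lift of $Q_2$, and its kind I vector is $x'=h-x$. Its facet $x$ is $h-x'$. As $h$ varies, the facet $h$ of $r_hQ$ runs through all the hexagonal facets of $Q_2$. By (c), there are four choices of $h$ for which the facet $x$ of $r_hQ$ is crossed by a sheet of kind II. Let $u'$ be the vector of this sheet. From $u'\cdot x=1$ and $u'\cdot x'=-1$ we get $u'\cdot h=0$.

For these four choices, $r_xr_hQ$ is a lift of $Q_1$ with kind I vector $u'-x$, and $(u'-x)\cdot h=-\frac12$. So the facet $h$ is not hexagonal in $r_xr_hQ$, and hence not in $Q'$. By (a), the uncrossed facet $x$ of $Q'$ is not a base, and so it is lateral. By (b), for one of our four choices the facet $h$ of $Q'$ is crossed. Then $Q'$ is a lift of $Q_2$, as claimed.

\smallskip\noindent\emph{Step 4: a fixed point.}
Let $z$ be the kind I vector of $Q'$, so that $z\cdot x=-\frac12$. The hexagonal neighbour of the facet $x$ of $Q'$ is $h=x+z$. By \eqref{cont}, the cell $r_xr_hQ$ is a lift of $Q_1$ with base $h-z=x$. So some $\gamma\ne1$ in $\Gamma$ takes $Q$ to $r_xr_hQ$ and base to base. It then takes $Q'$ to $r_hQ$, and the facet $x$ of the first to the facet $x$ of the second.

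The facet $h$ is hexagonal in both $Q'$ and $r_hQ$. By the uniqueness in (b), $\gamma$ preserves the ideal triangle $x\cap h$. It therefore fixes the centre of this triangle, a contradiction.
\end{proof}

\section{Proving no closed embedded totally geodesic 3-manifolds}\label{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\chi(W)\le2$ and that $W=\H^4/\Gamma$ contains a closed embedded two-sided totally geodesic $M$, which we may take to be connected. By Lemmas \ref{reduce} and \ref{list}, $\Gamma<\Or^+(L)$ with $L$ in Table \ref{tab:types}. By \eqref{coarse}, $N^3<450d^4/\kappa^2$. The column $B$ of the table gives the largest integer satisfying this inequality. Each entry has a single negative prime, and the column $N$ lists the values up to $B$ that Lemma \ref{N} allows. Five cases remain.

\smallskip\noindent\textbf{The case $\sS_2^-$, $N=28$.} This is excluded by Proposition \ref{twocells}.

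\smallskip\noindent\textbf{The cases $\sS_3^-$, $N=72$ and $\sP_7^-\sP_3^+$, $N=147$.}
Here $q(w)$ is $2$ and $7/4$, respectively. In both cases the $2$-part of $L^*/L$ has order $2$, and $q$ is non-zero modulo $\Z$ on every non-zero element of each primary part. So only one class of $L^*/L$ has $q\equiv q(w)\pmod\Z$. Hence any two vectors of $\pm\Lambda w$ differ by an element of $L$, and $\delta^2$ is an even integer.

In the first case $\delta^2>16$, so $\delta^3\ge18^{3/2}>76$, whereas \eqref{fine} gives $\delta^3\le72$. In the second case $\delta^2>14$, so $\delta^3\ge64$, whereas \eqref{fine} gives $\delta^3\le6\sqrt{84}<55$.

\smallskip\noindent\textbf{The cases $\sP_2^-\sS_3^+$, $N=60$ and $\sP_7^-\sS_3^+$, $N=147$.}
The lattice $L$ has index $3$ in exactly two lattices, both of type $\sH$ at $3$. Let $L'$ be one of them; it is reduced, of type $\sP_2^-$ or $\sP_7^-$. A subgroup of index at most $2$ in $\Gamma$ preserves $L'$. The corresponding cover of $W$ has $\chi\le4$, and the preimage of $M$ in it is closed, embedded and two-sided.

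The index of $K$ in $w^\perp\cap L'$ divides $3$, and $9\nmid N$, so $N$ is unchanged on passing to $L'$. Now \eqref{coarse} gives $N^3<1800d^4/\kappa^2$, with $d$ and $\kappa$ those of $L'$. This means $N\le37$ for $\sP_2^-$ and $N\le102$ for $\sP_7^-$, a contradiction.

\smallskip
Finally, suppose that $\chi(W)=1$ and that $M$ is one-sided. In the double cover of $W$ determined by the mod $2$ intersection number with $M$, the preimage of $M$ is two-sided. This cover has $\chi=2$, which we have just excluded.
\end{proof}

\section{Link complements containing closed totally geodesic 3-manifolds}\label{links}

We keep the notation of \S\ref{cell}. As in \cite{I,IRT}, we fill the cusps of a manifold made of $24$-cells and compute the fundamental group of the result.

\subsection{The manifold}
Put $a_i=\be_i$ and $a_{\bar\imath}=-\be_i$. For $J\subset\{1,2,3,4\}$, write the vector $\frac12(\pm1,\pm1,\pm1,\pm1)$ with minus signs at the positions in $J$ as $b_J$ if $|J|$ is even, and as $c_J$ if $|J|$ is odd. The letters $a,b,c$ give the usual colouring of the facets of $Q$ by three colours (see \cite{KM}), in which adjacent facets have different colours. We abbreviate the vertices $\be_1+\be_2$, $-\be_1+\be_2,\dots$ to $12$, $\bar12,\dots$. Each vertex $u$ lies on two facets $y,y'$ of each colour. They are orthogonal as vectors, and $y+y'=u$.

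For facets of the same colour put $\tau(y,y')=r_yr_{y'}$, so that $\tau(y,y')\tau(y',y'')=\tau(y,y'')$. Let $\Pi$ be the kernel of the homomorphism from the reflection group of $Q$ to $(\Z/2\Z)^3$ that records the colours. It is torsion-free and preserves orientation, and $\chi(\Pi)=8$. The manifold $\H^4/\Pi$ has one cusp for each vertex $u$ of $Q$. The cusp group $P_u\cong\Z^3$ has as a basis the three translations $\tau(y,y')$ with $y+y'=u$, one of each colour.

\begin{lemma}\label{gen}
The group $\Pi$ is generated by the translations $\tau(y,y')$ with $y\cdot y'=0$.
\end{lemma}

\begin{proof}
Let $\Pi_0$ be the subgroup that they generate. It contains every $\tau(y,y')$, since $y$ and $-y$ are both orthogonal to a third facet of the same colour. Let $y\cdot y'=0$, and let $z$ be any facet. If $z$ has the colour of $y$, then $r_z\tau(y,y')r_z=\tau(z,y)\tau(y',z)$. Otherwise some facet $z_0$ of the colour of $z$ is adjacent to both $y$ and $y'$, and
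\[
r_z\tau(y,y')r_z=\tau(z,z_0)\tau(y,y')\tau(z_0,z).
\]
So $\Pi_0$ is normal in the reflection group. The quotient is generated by three commuting involutions, and hence $\Pi_0=\Pi$.
\end{proof}

\begin{lemma}\label{theta}
There is an epimorphism $\theta:\Pi\to\cD/2\cH\cong(\Z/2\Z)^2$ with $\theta(\tau(y,y'))=y+y'$ whenever $y\cdot y'=0$. If $\Gamma=\ker\theta$, then $W=\H^4/\Gamma$ contains a closed embedded totally geodesic $3$-manifold.
\end{lemma}

\begin{proof}
Let $\Omega=\{(t;2x):t\text{ odd},\ x\in\cH\}$ and $\Delta=8\Z\oplus4\cH$. Take $v=(t;2x)\in\Omega$ and $u=y+y'$, with $y\cdot y'=0$. The numbers $\alpha=\la v,n_y\ra$ and $\alpha'=\la v,n_{y'}\ra$ are odd, and $\alpha+\alpha'=4x\cdot u-2t\equiv2\pmod4$. Since $\la n_y,n_{y'}\ra=-1$,
\[
\tau(y,y')v-v=-2\alpha'(2;u)-2(\alpha+\alpha')n_y\equiv(4;2u)+(4;0)\equiv(0;2u)\pmod\Delta .
\]
By Lemma \ref{gen}, every $\gamma\in\Pi$ therefore acts on $\Omega/\Delta$ as translation by $(0;2\theta(\gamma))$, for a well defined $\theta(\gamma)\in\cD/2\cH$. The map $\theta$ is a homomorphism, and it is onto because the vertices generate $\cD$.

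Let $w=(1;2\be_1)\in\Omega$, so that $\la w,w\ra=7$. The form on $w^\perp$ is $2(-7x_1^2+x_2^2+x_3^2+x_4^2)$, which is anisotropic over $\Q$. So the stabilizer of $w$ in $\Gamma$ acts cocompactly on this hyperplane. For $\gamma\in\Gamma$ we have $\gamma w-w\in\Delta$, and all norms in $\Delta$ are divisible by $32$. Hence
\[
\la w,\gamma w\ra\equiv7\pmod{16},
\]
and so $|\la w,\gamma w\ra|\ge7$. The $\Gamma$-translates of the hyperplane are thus equal or disjoint.
\end{proof}

We have $\chi(W)=32$. The three basis elements of $P_u$ have the same non-zero image under $\theta$, so $P_u\cap\Gamma$ consists of the elements with even exponent sum. Hence $W$ has two cusps over each vertex of $Q$, and all $48$ cusp cross-sections are $3$-tori.

\subsection{The meridians}
Fix $k\ge1$. We choose a primitive element $\mu_u\in P_u\cap\Gamma$ for each vertex $u$ other than $\bar2\bar4$ and $\bar3\bar4$. For eighteen vertices, Table \ref{tab:rel} gives a relation $\tau=\tau'$ between two basis elements of $P_u$, and we put $\mu_u=\tau\tau'^{-1}$. For the other four we put
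\begin{gather*}
\mu_{34}=\tau(b_\emptyset,b_{12})^2,\qquad
\mu_{24}=\tau(b_\emptyset,b_{13})^2,\qquad
\mu_{\bar23}=\tau(b_{12},b_{24})^2,\\
\mu_{\bar2\bar3}=\tau(a_{\bar2},a_{\bar3})\,\tau(b_{23},b_{1234})^{k+1}\,\tau(c_{123},c_{234})^{k}.
\end{gather*}
The three squares are primitive in $P_u\cap\Gamma$, because their square roots are not in $\Gamma$. Let $\Gamma_k<\Gamma$ be the normal closure in $\Pi$ of these $22$ elements.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\[
\begin{array}{|c|l|c||c|l|}
\hline
u&\text{relation}&\text{value}&u&\text{relation}\\ \hline
12&\tau(b_{34},b_\emptyset)=\tau(a_1,a_2)&\xi&2\bar3&\tau(a_2,a_{\bar3})=\tau(b_{13},b_{34})\\
13&\tau(b_\emptyset,b_{24})=\tau(a_1,a_3)&\eta&1\bar3&\tau(b_{34},b_{23})=\tau(a_1,a_{\bar3})\\
23&\tau(b_\emptyset,b_{14})=\tau(a_2,a_3)&\xi^{-1}\eta&14&\tau(a_1,a_4)=\tau(b_\emptyset,b_{23})\\
1\bar4&\tau(a_1,a_{\bar4})=\tau(b_{34},b_{24})&\xi\eta&1\bar2&\tau(a_1,a_{\bar2})=\tau(b_{23},b_{24})\\
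2\bar4&\tau(c_{134},c_4)=\tau(a_2,a_{\bar4})&\eta&\bar1\bar3&\tau(b_{13},b_{1234})=\tau(a_{\bar1},a_{\bar3})\\
3\bar4&\tau(c_4,c_{124})=\tau(a_3,a_{\bar4})&\eta^{-1}\xi\eta&\bar1\bar2&\tau(c_{124},c_{123})=\tau(a_{\bar1},a_{\bar2})\\
\bar1\bar4&\tau(a_{\bar1},a_{\bar4})=\tau(c_{134},c_{124})&\xi\eta&\bar14&\tau(c_{123},c_1)=\tau(a_{\bar1},a_4)\\
\bar12&\tau(b_{14},b_{13})=\tau(a_{\bar1},a_2)&\xi&\bar24&\tau(c_{123},c_2)=\tau(a_{\bar2},a_4)\\
\bar13&\tau(b_{12},b_{14})=\tau(a_{\bar1},a_3)&\eta&\bar34&\tau(c_{123},c_3)=\tau(a_{\bar3},a_4)\\ \hline
\end{array}
\]
\caption{Eighteen of the meridians. Read the left half first, from top to bottom.}\label{tab:rel}
\end{table}

\begin{lemma}\label{cyclic}
The group $\Gamma/\Gamma_k$ is cyclic of order $k$.
\end{lemma}

\begin{proof}
Work in $G=\Pi/\Gamma_k$. Put $\xi=\tau(a_1,a_2)$, $\eta=\tau(a_1,a_3)$ and $G_0=\la\xi,\eta\ra$. The relations in the left half of Table \ref{tab:rel}, taken in order, have the values shown there. They give
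\[
\tau(b_\emptyset,b_{12})=\xi^{-1},\qquad
\tau(b_\emptyset,b_{13})=\xi^{-1}\eta\xi,\qquad
\tau(b_{12},b_{24})=\xi\eta .
\]
So $\xi^2=\eta^2=(\xi\eta)^2=1$, and $\theta$ maps $G_0$ isomorphically onto $\cD/2\cH$.

Call two facets of the same colour equivalent if $\tau(y,y')\in G_0$. In each line of the table, the two facets on the right of the relation are already known to be equivalent, and so the two on the left are equivalent. After the left half we have the equivalences
\[
a_1\sim a_2\sim a_3\sim a_{\bar4}\sim a_{\bar1},\qquad
b_\emptyset\sim b_{34}\sim b_{24}\sim b_{14}\sim b_{13}\sim b_{12},\qquad
c_4\sim c_{134}\sim c_{124}.
\]
The right half adds $a_{\bar3}$, $b_{23}$, $a_4$, $a_{\bar2}$, $b_{1234}$, $c_{123}$, $c_1$, $c_2$ and $c_3$, in this order. Only $c_{234}$ is left. By Lemma \ref{gen}, $G$ is generated by $G_0$ and $\zeta=\tau(c_{123},c_{234})$.

Since $P_{\bar2\bar3}$ is abelian, $\zeta$ commutes with $\tau(a_{\bar2},a_{\bar3})$. Since $P_{\bar2\bar4}$ is abelian, $\tau(c_{124},c_{234})\in G_0\zeta$ commutes with $\tau(a_{\bar2},a_{\bar4})$, and hence so does $\zeta$. These two elements generate $G_0$, as their images under $\theta$ are distinct and non-zero. So $G$ is abelian. The relation $\mu_{\bar2\bar3}=1$ gives $\zeta^k\in G_0$, and therefore $|G|\le4k$.

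For the lower bound, map the reflection group of $Q$ to the infinite dihedral group. Send the reflection in $c_{234}$ to one standard generator, the other reflections of colour $c$ to the other generator, and the remaining reflections to $1$. This restricts to a homomorphism $\phi:\Pi\to\Z$ with $\phi(\zeta)=1$. It takes $\mu_{\bar2\bar3}$ to $k$, and it kills $\xi$, $\eta$ and the other $\mu_u$. So $(\theta,\phi)$ induces an epimorphism $G\to(\cD/2\cH)\times\Z/k\Z$. This must be an isomorphism, and $\Gamma/\Gamma_k$ is the kernel of its first coordinate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
Truncate the cusps of $W$. A cusp over the vertex $u$ has peripheral subgroup $g(P_u\cap\Gamma)g^{-1}$ for some $g\in\Pi$. At each of the $44$ cusps for which $\mu_u$ is defined, attach $T^2\times D^2$ with meridian $g\mu_ug^{-1}$. Call the result $Y$. Since $P_u$ is abelian, every $\Pi$-conjugate of $\mu_u$ is $\Gamma$-conjugate to one of these meridians. By van Kampen's theorem and Lemma \ref{cyclic},
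\[
\pi_1(Y)=\Gamma/\Gamma_k\cong\Z/k\Z .
\]

The universal cover of $Y$ is compact, and its boundary is a non-empty union of $3$-tori. Attaching $T^2\times D^2$ to each of them, in any way, gives a closed smooth simply connected manifold $X_k$. The cores of all the copies of $T^2\times D^2$ form a link of $2$-tori in $X_k$, whose complement is the $k$-fold cover $\H^4/\Gamma_k$ of $W$. By Lemma \ref{theta} this complement contains a closed embedded totally geodesic $3$-manifold. When $k=1$ the link has $48$ components.

It remains to control the homeomorphism type. Before the last filling we have a simply connected manifold with boundary $T^3$. If it is not spin, then neither is $X_k$. If it is spin, its unique spin structure differs on $T^3$ from the translation-invariant one by a class in $H^1(T^3;\Z/2\Z)$. Choose the last meridian in the kernel of this class. The spin structure then does not extend over the meridian disc, so again $X_k$ is not spin. In either case the intersection form of $X_k$ is odd.

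We have $\chi(X_k)=32k$. The signature of an orientable cusped hyperbolic $4$-manifold is, up to sign, the sum of the $\eta$-invariants of its cusp cross-sections \cite{LR}, and these vanish for $3$-tori. So $X_k$ has signature $0$ by Novikov additivity. By Freedman's theorem \cite{Fr}, $X_k$ is homeomorphic to $\#_{16k-1}(\CP^2\#\overline{\CP^2})$.
\end{proof}

\begin{rem}
The manifold $W$ is a $4$-dimensional analogue of the principal congruence link complement of level $2+2i$, which contains a closed embedded totally geodesic surface (see \cite{JR} and \cite[Remark 5.1]{CR2}). Its cell structure appears to be that of a known locally toroidal regular polytope of type $\{3,4,3,4\}$ \cite{MS}; we have not used this.

By Theorems \ref{main} and \ref{examples}, the least Euler characteristic of a cusped arithmetic hyperbolic $4$-manifold with a closed embedded two-sided totally geodesic hypersurface lies between $3$ and $32$. We do not know its value, nor whether a one-sided hypersurface can occur when $\chi=2$.
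\end{rem}

\end{document}
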